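\documentclass[12pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\exend}{\unskip\nobreak\hfill$\circ$}
\newcommand{\defend}{\unskip\nobreak\hfill$\triangleleft$}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\RBS}{\operatorname{RBS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
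\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Marked lists and algebraic K-theory]{Marked lists and the stabilisation of the reductive Borel--Serre categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clausen and {\O}rsnes Jansen proved that the reductive Borel--Serre categories of a ring $A$ form a monoidal category whose group completion is the K-theory space $K(A)$. We give a short proof of this theorem in its full generality, that of categories with filtrations. The proof uses one auxiliary category, two adjunctions and the bar construction. We also give short proofs of their unstable calculations, with no noetherian hypothesis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Unstable and stable K-theory}

Let $A$ be an associative ring. To a finitely generated projective $A$-module $M$, Clausen and {\O}rsnes Jansen \cite{CJ} attach a category $\RBS(M)$ of flags in $M$, and they propose its realisation as an unstable algebraic K-theory space. What ties this proposal to K-theory is their stabilisation theorem, which says that the spaces $|\RBS(M)|$, taken together, group complete to $K(A)$. Its proof fills two sections and an appendix of \cite{CJ}. Our main purpose is to give a much shorter one.

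\medskip

The theorem holds for any \emph{category with filtrations} $\C$, a notion which includes all exact categories. Such a category has a Q-construction $Q(\C)$. It also has a monoidal category $\M_\C$, whose objects are lists of nonzero objects of $\C$ and whose morphisms are given by flags. We recall the definitions in Section \ref{sec:stable}.

\begin{theorem}[{\cite[Theorems 1.6 and 7.38]{CJ}}]\label{main}
For every category with filtrations $\C$ there is a homotopy equivalence
$$B|\M_\C|\simeq |Q(\C)|.$$
Hence $K(\C)\simeq\Omega B|\M_\C|$ when $\C$ is exact. For a ring $A$, the category $\coprod_{[M]}\RBS(M)$, indexed by the isomorphism classes of finitely generated projective $A$-modules, has a natural monoidal structure, and
$$K(A)\simeq\Big|\coprod_{[M]}\RBS(M)\Big|^{gp}.$$
\end{theorem}

Sections \ref{sec:lemma} and \ref{sec:stable} contain the whole proof. The other three theorems in the introduction of \cite{CJ} concern the comparison map $c\colon BGL(M)\to|\RBS(M)|$ for a single module. They too have short proofs, which we give in the independent Section \ref{sec:unstable}. Write $E(M)\subset GL(M)$ for the subgroup generated by all automorphisms which preserve some splittable flag and act trivially on its graded pieces.

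\begin{theorem}\label{plus}
Let $M$ be a finitely generated projective module over a ring $A$.
\begin{enumerate}
\item The map $c$ induces an isomorphism $GL(M)/E(M)\cong\pi_1|\RBS(M)|$.
\item If $A$ has many units, then $c$ is a $\Z$-homology isomorphism. If moreover all summands of $M$ are free, then $c$ is a homology isomorphism for all local coefficients, so that $E(M)$ is perfect and $|\RBS(M)|$ is the corresponding plus-construction $BGL(M)^+$.
\end{enumerate}
\end{theorem}

These are Theorems 1.2 and 1.3 of \cite{CJ}, except that $M$ is there assumed to be split noetherian.

\begin{theorem}\label{finite}
Let $V$ be a nonzero finite-dimensional vector space over a finite field $k$ of characteristic $p$.
\begin{enumerate}
\item The space $|\RBS(V)|$ and its universal cover are $\FF_p$-acyclic.
\item The map $c$ is a homology isomorphism for all local systems of $\Z[1/p]$-modules.
\item The space $|\RBS(V)|$ is nilpotent, and it is the $\Z[1/p]$-homology localisation of $BGL(V)$.
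\end{enumerate}
\end{theorem}

Theorem 1.4 of \cite{CJ} says ``simple'' where we say ``nilpotent''. This is the one assertion of the four theorems that we do not recover, and Remark \ref{notsimple} shows that it fails when $\dim V=2$ and $p$ is odd.

\subsection{The reductive Borel--Serre category and marked lists}

A \emph{splittable flag} $\F$ in $M$ is a chain of submodules $0=M_0\subsetneq\cdots\subsetneq M_d=M$ with projective quotients $M_i/M_{i-1}$. The list of these quotients is written $\gr\F$. We write $\F\leq\F'$ if $\F$ refines $\F'$, and $\emptyset$ for the flag without intermediate steps. Let $P_\F\subset GL(M)$ be the stabiliser of $\F$, and let $U_\F\subset P_\F$ be the subgroup acting trivially on $\gr\F$. Then $\F\leq\F'$ implies $P_\F\subset P_{\F'}$ and $U_{\F'}\subset U_\F$.

\begin{definition}[\cite{CJ}]
The objects of $\RBS(M)$ are the splittable flags in $M$, and
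$$\Hom(\F,\F')=\{g\in GL(M): g\F\leq\F'\}/U_\F.$$
Morphisms are composed by multiplying representatives. The map $c$ comes from the identification $\operatorname{Aut}(\emptyset)=GL(M)$.\defend
\end{definition}

Passing from $\F$ to $\gr\F$ turns flags into lists. The idea of our proof of Theorem \ref{main} is to mark one position in a list, either an entry or a gap. Marked lists form a category $\W$ with two functors
$$\M_\C\xleftarrow{\ \mu\ }\W\xrightarrow{\ \sigma\ }Q(\C),$$
of which $\mu$ forgets the mark and $\sigma$ reads off the marked entry. The positions in a list form a subdivided interval, so $\mu$ is a weak equivalence. If instead we fix the marked entry, what remains is an arbitrary list on its left and an arbitrary list on its right. Thus $|\M_\C|$, as a bimodule over itself, is a homotopy colimit of free bimodules of rank one, indexed by $Q(\C)^\op$. Dividing out both actions gives $B|\M_\C|\simeq|Q(\C)|$.

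\subsection{Comparison with previous proofs}

We know of two proofs of Theorem \ref{main}. The original one \cite[Sections 6 and 7]{CJ} introduces a $2$-categorical Q-construction of $\M_\C$. It compares this with $B|\M_\C|$ through two double categories and a bisimplicial category, collapses it to a $1$-category, and then applies Theorem A. We need none of these intermediate objects, but we owe three ideas to that proof. The use of the two-sided action is taken from it, and goes back to Segal \cite{Segal}. Lemma \ref{cut} is a form of its terminal decomposition \cite[Proposition 7.26]{CJ}. The zigzag in Lemma \ref{interval} appears there in the covering argument of \cite[Proposition 7.35]{CJ}. Our contribution is the category $\W$, in which these two observations become adjunctions that imply the theorem directly. The algebraic model for the argument is the familiar resolution of a tensor algebra by free bimodules.

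\medskip

The second proof, for exact categories, is due to {\O}rsnes Jansen \cite{J2}. She identifies $|\M_\C|$ with Yuan's partial K-theory \cite{Y}, whose group completion is K-theory by construction. This is a stronger result, and it rests on an explicit $\infty$-categorical formula for the free monoid on a simplicial object. Related formulas in terms of necklaces are proved in \cite{DS,BS}. We use no such formula and no $S_\bullet$-construction.

\medskip

In Section \ref{sec:unstable}, the calculation of $\pi_1$ is close to those in \cite{CJ} and \cite{J1}. The descent and noetherian induction of \cite{CJ} are replaced by a decomposition over chains of flags, in the manner of Dwyer \cite{Dwyer}. The treatment of many units follows Nesterenko--Suslin \cite{NS} and \cite{CJ}, and the alternating sum in Lemma \ref{units} is Schlichting's \cite[Section 2]{Sch}. The $\FF_p$-acyclicity of $|\RBS(V)|$ is a case of a theorem of Grodal \cite{G}, as noted in \cite{CJ}. We prove it by the standard transfer argument for orbit spaces, which avoids the Steinberg representation.

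\subsection{Conventions and notation}

Statement numbers in \cite{CJ} refer to the arXiv text. We write $N$ for the nerve and $|\cdot|$ for the realisation, and we call a functor a \emph{weak equivalence} if its realisation is a homotopy equivalence. For a functor $f$ and an object $y$ of its target, $f/y$ is the category of pairs $(x,f(x)\to y)$, and $y\backslash f$ is the category of pairs $(x,y\to f(x))$. The group completion of a topological monoid $T$ is $\Omega BT$, and $K(\C)=\Omega|Q(\C)|$ for exact $\C$.

\medskip

The proof of Theorem \ref{main} quotes three general facts. A functor with an adjoint is a weak equivalence. A functor $f$ is a weak equivalence if all $f/y$ are contractible, or if all $y\backslash f$ are; this is Theorem A. For both, see \cite[\S 1]{Q}. Finally, a levelwise weak equivalence of bisimplicial sets is a weak equivalence on diagonals \cite[Chapter IV, \S 1]{GJ}; this is the realisation lemma.

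\section{Monoidal categories and bimodules: a lemma}\label{sec:lemma}

Let $\M$ be a small strict monoidal category. A \emph{bimodule} is a small category with commuting strict left and right actions of $\M$. Examples are $\M$ itself and the free bimodule $\M\times\M$, with the left action on the first factor and the right action on the second. If $\W$ is a bimodule and $\sigma\colon\W\to Q$ is invariant under both actions, then $x\mapsto x\backslash\sigma$ is a $Q^\op$-diagram of bimodules.

\begin{lemma}\label{bar}
Let $\W$ be a bimodule and $\sigma\colon\W\to Q$ an invariant functor to a small category. Suppose that there are bimodule maps
\begin{enumerate}
\item $\mu\colon\W\to\M$, and
\item $\iota_x\colon\M\times\M\to x\backslash\sigma$ for each object $x$ of $Q$,
\end{enumerate}
all of which are weak equivalences. Then $B|\M|\simeq|Q|$.
\end{lemma}

No compatibility between the different $\iota_x$ is required.

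\begin{proof}
Let $T$ be the simplicial monoid $N\M$. For a simplicial set $X$ with commuting left and right $T$-actions, let $\Phi(X)$ be the diagonal of the bar construction on both sides,
$$(p,q)\longmapsto T^p\times X\times T^q.$$
Its face maps multiply adjacent factors, act on $X$, or drop an outermost factor. The functor $\Phi$ preserves weak equivalences by the realisation lemma. It commutes with Bousfield--Kan homotopy colimits, since these are built from disjoint unions and diagonals. The bar constructions $B(*,T,T)$ and $B(T,T,*)$ have extra degeneracies and so are contractible. Therefore
$$\Phi(T\times T)=B(*,T,T)\times B(T,T,*)\simeq *,\qquad \Phi(T)=B\big(*,T,B(T,T,*)\big)\simeq BT.$$

As in Quillen's proof of Theorem A, the projection
$$\hocolim_{x\in Q^\op}N(x\backslash\sigma)\longrightarrow N\W$$
is a weak equivalence. Indeed, its source is the diagonal of the bisimplicial set of pairs $(x_0\to\cdots\to x_p\to\sigma(w_0),\ w_0\to\cdots\to w_q)$, and the part lying over a fixed $q$-simplex of $N\W$ is the contractible nerve of $Q/\sigma(w_0)$. The projection respects both actions. Hence
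$$BT\simeq\Phi(T)\simeq\Phi(N\W)\simeq\hocolim_{x\in Q^\op}\Phi\big(N(x\backslash\sigma)\big)\simeq\hocolim_{x\in Q^\op}*=N(Q^\op).$$
The second equivalence is hypothesis 1. The fourth holds because each $\Phi(N(x\backslash\sigma))$ is contractible by hypothesis 2.
\end{proof}

\section{Comparison with stable K-theory}\label{sec:stable}

\subsection{Filtrations and lists}

This subsection recalls the definitions which enter Theorem \ref{main}.

\begin{definition}[{\cite[Definition 7.1]{CJ}}]
A \emph{category with filtrations} is an essentially small category $\C$ with a zero object and an isomorphism-closed class of kernel--cokernel pairs $a\rightarrowtail b\twoheadrightarrow c$, containing $0\to a=a$ and $a=a\to0$ for all $a$. The maps occurring in these pairs are called \emph{admissible} monomorphisms and epimorphisms. Each of the two kinds must be closed under composition. Admissible epimorphisms must be stable under pullback along admissible monomorphisms, and admissible monomorphisms under pushout along admissible epimorphisms.\defend
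\end{definition}

Passing to a skeleton, we assume that $\C$ is small and has only one zero object. For admissible subobjects $u,v$ of an object $y$, we write $u\leq v$ if $u$ factors through $v$ by an admissible monomorphism, and we fix a cokernel $v/u$. All that we need from the axioms is the usual correspondence theorem.

\begin{lemma}\label{corr}
Let $u\leq y$. Then $v\mapsto v/u$ is an isomorphism from the poset $\{v:u\leq v\leq y\}$ to the poset of admissible subobjects of $y/u$. Its inverse takes preimages, and $(v'/u)/(v/u)\cong v'/v$ canonically for $u\leq v\leq v'\leq y$.
\end{lemma}

\begin{proof}
Given $w\leq y/u$, let $v$ be the kernel of the admissible epimorphism $y\twoheadrightarrow y/u\twoheadrightarrow(y/u)/w$. Then $v$ is the pullback of $w$, so $v\to w$ is an admissible epimorphism, and its kernel is $u$. Thus $u\leq v\leq y$ and $v/u=w$. Dually, given $u\leq v\leq y$, the object $y/u$ is the pushout of $v\rightarrowtail y$ along $v\twoheadrightarrow v/u$. So $v/u\to y/u$ is an admissible monomorphism with cokernel $y/v$. An admissible subobject is determined by its cokernel, so the two constructions are inverse. Applying them with $v'$ in place of $y$ gives the claims about the order and the subquotients.
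\end{proof}

The category $Q(\C)$ has the same objects as $\C$. A morphism $x\to y$ is a pair $u\leq v$ of admissible subobjects of $y$ together with an isomorphism $v/u\cong x$. To compose it with a morphism $y\to z$ given by $v'/u'\cong y$, one takes the preimages of $u$ and $v$ under $v'\twoheadrightarrow y$.

\begin{construction}[{\cite[Section 7.2]{CJ}}]
A \emph{list} is a finite sequence $m=(m_1,\ldots,m_d)$ of nonzero objects of $\C$, possibly empty. A \emph{flag on $y$ with graded $m$} is a chain $0=y_0\leq\cdots\leq y_d=y$ together with isomorphisms $y_i/y_{i-1}\cong m_i$.

The objects of $\M=\M_\C$ are the lists. A morphism $m\to(n_1,\ldots,n_e)$ is a division of $m$ into $e$ consecutive nonempty blocks together with, for each $j$, a flag on $n_j$ whose graded is the $j$th block. We say that the entries of this block are \emph{sent to} $n_j$. Composition refines a flag by the preimages of given flags on its graded pieces, using Lemma \ref{corr}. Concatenation makes $\M$ a strict monoidal category. We write it as $mn$ on objects and $f\cdot g$ on morphisms.\exend
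\end{construction}

For $y\in\C$, let $[y]$ be the list $(y)$ if $y\neq0$, and the empty list if $y=0$. In both cases, a morphism $m\to[y]$ is a flag on $y$ with graded $m$. By definition, concatenation gives a bijection
\begin{equation}\label{free}
\coprod_{m=m'm''}\Hom(m',n')\times\Hom(m'',n'')\xrightarrow{\ \cong\ }\Hom(m,n'n'').
\end{equation}

\subsection{The category of marked lists}

\begin{definition}
A \emph{marked list} is a triple $(l,x,r)$, where $l$ and $r$ are lists and $x$ is an object of $\C$. Its \emph{underlying list} is $l[x]r$. Thus the mark is on an entry if $x\neq0$, and on a gap (possibly at an end) if $x=0$.

A morphism $(l,x,r)\to(l',y,r')$ is a morphism $f\colon l[x]r\to l'[y]r'$ in $\M$ such that all entries sent into $l'$ belong to $l$, and all entries sent into $r'$ belong to $r$. This condition is stable under composition, so we obtain a category $\W$.\defend
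\end{definition}

Concatenation on the left of $l$ and on the right of $r$ makes $\W$ a bimodule, and taking underlying lists is a bimodule map $\mu\colon\W\to\M$.

\medskip

By \eqref{free}, a morphism $f\colon(l,x,r)\to(l',y,r')$ is the same as a pair of divisions $l=l_0l_1$ and $r=r_1r_0$ together with three morphisms
\begin{equation}\label{three}
l_0\to l',\qquad l_1[x]r_1\to[y],\qquad r_0\to r'.
\end{equation}
The middle one is a flag on $y$. Let $u\leq v$ be its steps reached after $l_1$ and after $l_1[x]$. The flag provides an isomorphism $v/u\cong x$, and so a morphism $\sigma(f)\colon x\to y$ in $Q(\C)$. Composition in $\M$ and in $Q(\C)$ is given by taking the same preimages. So we have defined a functor
$$\sigma\colon\W\to Q(\C),\qquad(l,x,r)\mapsto x.$$
It is invariant under both actions, because these do not change the middle morphism in \eqref{three}.

\begin{lemma}\label{interval}
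The functor $\mu\colon\W\to\M$ is a weak equivalence.
\end{lemma}

\begin{proof}
Fix a list $n=(n_1,\ldots,n_e)$, and let $Z\subset\mu/n$ be the full subcategory of the objects $(w,\id_n)$. This is the poset of markings of $n$, in which $(l,x,r)\leq(l',y,r')$ when $l'$ is contained in $l$ and $r'$ in $r$. It is the contractible zigzag
$$\mathrm{gap}_0\to n_1\leftarrow\mathrm{gap}_1\to\cdots\to n_e\leftarrow\mathrm{gap}_e.$$

Take an object of $\mu/n$, that is, a marked list $w=(l,x,r)$ and a morphism $f\colon l[x]r\to n$. Let $l'$ consist of the entries of $n$ whose block lies entirely in $l$, and $r'$ of those whose block lies entirely in $r$. These are disjoint initial and final segments of $n$. They omit at most one entry, since at most one block contains the marked entry or straddles the marked gap. So they define a marking $w'$ of $n$. For $w''\in Z$, the only candidate for a morphism $(w,f)\to(w'',\id_n)$ is $f$, and it is one exactly when $w'\leq w''$. Hence $(w,f)\mapsto w'$ is left adjoint to the inclusion of $Z$. So $\mu/n$ is contractible, and Theorem A applies.
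\end{proof}

\begin{lemma}\label{cut}
For every $x\in\C$, the bimodule map
$$\iota_x\colon\M\times\M\to x\backslash\sigma,\qquad(l,r)\mapsto\big((l,x,r),\id_x\big),\quad(\alpha,\beta)\mapsto\alpha\cdot\id_{[x]}\cdot\beta,$$
has a right adjoint. In particular, it is a weak equivalence.
\end{lemma}

\begin{proof}
Take an object $t=((l',y,r'),\varphi)$ of $x\backslash\sigma$, where $\varphi\colon x\to y$ is given by $u\leq v$ and $v/u\cong x$. With repetitions omitted, $0\leq u\leq v\leq y$ is a flag $[u][x][y/v]\to[y]$. Concatenating it with the identities of $l'$ and $r'$ gives a morphism
$$\varepsilon\colon\iota_x\big(l'[u],\,[y/v]r'\big)\longrightarrow t.$$

A morphism $f\colon\iota_x(l,r)\to t$ consists of data \eqref{three} in which the flag on $y$ reaches $u$ after $l_1$, reaches $v$ after $l_1[x]$, and uses the given isomorphism $v/u\cong x$. By Lemma \ref{corr}, such a flag is the same as a pair of flags $l_1\to[u]$ and $r_1\to[y/v]$. By \eqref{free}, the data of $f$ therefore amount to a pair of morphisms
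$$\alpha\colon l\to l'[u],\qquad\beta\colon r\to[y/v]r',$$
and the morphism corresponding to this pair is $\varepsilon\circ\iota_x(\alpha,\beta)$. So $\varepsilon$ is a terminal object of $\iota_x/t$. As $t$ was arbitrary, $\iota_x$ has a right adjoint.
\end{proof}

\subsection{Proof of the stabilisation theorem}

For a ring, it remains to match lists with flags. This is \cite[Remark 7.18]{CJ}, and we include the argument.

\begin{proposition}\label{gr}
Let $\C$ be the exact category of finitely generated projective $A$-modules. Then $\F\mapsto\gr\F$ extends to an equivalence $\coprod_{[M]}\RBS(M)\to\M_\C$.
\end{proposition}

\begin{proof}
Let $\F$ and $\F'$ be splittable flags in $M$ and $M'$. By Lemma \ref{corr}, a morphism $\gr\F\to\gr\F'$ is the same as a refinement $\F''\leq\F'$ together with an entrywise isomorphism $\gr\F\cong\gr\F''$. An isomorphism $g\colon M\to M'$ with $g\F\leq\F'$ provides such data, with $\F''=g\F$, and this is compatible with composition. Since $\F$ and $\F''$ split, all such data arise from some $g$, and $g$ is unique up to right multiplication by $U_\F$. So the functor is well defined and fully faithful. It is essentially surjective because $(m_1,\ldots,m_d)$ is the graded of the standard flag in $m_1\oplus\cdots\oplus m_d$.
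\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{interval} and \ref{cut} are the two hypotheses of Lemma \ref{bar}, so $B|\M_\C|\simeq|Q(\C)|$. Taking loop spaces gives the statement for exact categories. For a ring, transport concatenation along the equivalence of Proposition \ref{gr}. The product of a flag $(M_i)$ in $M$ and a flag $(M'_j)$ in $M'$ is then the flag in $M\oplus M'$ formed by the $M_i$ and the $M\oplus M'_j$, and the last statement follows.
\end{proof}

\section{The unstable calculations}\label{sec:unstable}

Fix a finitely generated projective $A$-module $M$, and put $G=GL(M)$ and $E=E(M)$. The subgroup $E$ is normal, since conjugation permutes the $U_\F$. We write $[g]$ for the morphism of $\RBS(M)$ represented by $g$.

\subsection{The fundamental group and chains of flags}

\begin{proof}[Proof of Theorem \ref{plus}, part 1]
The morphisms $e_\F=[1]\colon\F\to\emptyset$, for $\F\neq\emptyset$, form a maximal tree. So $\pi_1$ is generated by the morphisms of $\RBS(M)$, subject to the composition law and the relations $e_\F=1$. For $[g]\colon\F\to\F'$ we have $e_{\F'}\circ[g]=g\circ e_\F$, so $G=\operatorname{Aut}(\emptyset)$ maps onto $\pi_1$. For $u\in U_\F$ we have $u\circ e_\F=e_\F$, so $E$ lies in the kernel. The functor $\RBS(M)\to B(G/E)$ given by $[g]\mapsto gE$ shows that the kernel is no larger.
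\end{proof}

Local systems on $|\RBS(M)|$ are therefore $G/E$-modules.

\begin{lemma}\label{chains}
Let $L$ be a $G/E$-module. If $H_*(P_\F;L)\to H_*(P_\F/U_{\F'};L)$ is an isomorphism for all $\F\leq\F'$, then $c$ is an isomorphism on homology with coefficients in $L$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the category defined like $\RBS(M)$, but without dividing by the groups $U_\F$. The inclusion $BG\to\mathcal A$ at $\emptyset$ is right adjoint to the projection $\mathcal A\to BG$. So we may replace $c$ by the quotient functor $\mathcal A\to\RBS(M)$.

For a category $\mathcal D$, let $\mathcal D_n$ be the groupoid of strings of $n$ composable morphisms. Then $|\mathcal D|$ is equivalent to the realisation of $n\mapsto|\mathcal D_n|$. Indeed, in the other simplicial direction one sees the categories of strings of isomorphisms in $\mathcal D$, and these are all equivalent to $\mathcal D$ (compare \cite[Lemma 1.6.5]{Wal}).

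In $\RBS(M)$, a morphism $[g]\colon\F\to\F'$ is invertible exactly when $g\F=\F'$. Every string is isomorphic to a chain $\F_0\leq\cdots\leq\F_n$ with all arrows equal to $[1]$. An isomorphism between two such chains is a family $[g_i]$ with $g_i\F_i=\F'_i$ and $g_{i+1}U_{\F_i}=g_iU_{\F_i}$. It is thus given by a single element $g$ carrying one chain to the other, taken modulo $U_{\F_n}$. An element of $P_{\F_0}$ fixes each step of $\F_0$, so the stabiliser of the chain is $P_{\F_0}$. The same analysis applies to $\mathcal A$, with no quotient. Hence $\mathcal A_n\to\RBS(M)_n$ is equivalent to the disjoint union, over the $G$-orbits of chains, of the maps
$$BP_{\F_0}\longrightarrow B(P_{\F_0}/U_{\F_n}).$$
These are $L$-homology isomorphisms by assumption, and the spectral sequence of a simplicial space finishes the proof.
\end{proof}

\subsection{Rings with many units}

The ring $A$ has \emph{many units} if for every $n$ there are elements $u_1,\ldots,u_n$ of its centre $R$ such that $u_J=\sum_{j\in J}u_j$ is a unit for all nonempty $J\subset\{1,\ldots,n\}$.

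\begin{lemma}\label{units}
Suppose that $A$ has many units. Let $1\to V\to H\to\bar H\to1$ be a group extension whose kernel is the additive group of an $R$-module, and let $L$ be a representation of $\bar H$ over a field $\FF$. Suppose there is an integer $w\geq1$ such that, for each $\lambda\in R^\times$, some central element of $\bar H$ acts on $V$ by $\lambda^w$ and on $L$ trivially. Then $H_*(H;L)\to H_*(\bar H;L)$ is an isomorphism.
\end{lemma}

\begin{proof}
By the Hochschild--Serre spectral sequence, it suffices to show that the groups $H_s(\bar H;H_t(V;\FF)\otimes L)$ vanish for $t\geq1$. Choose $u_1,\ldots,u_n$ as above with $n>wt$. Let $\tau_J$ be the endomorphism of $H_t(V;\FF)$ induced by multiplication by $u_J^w$, so that $\tau_\emptyset=0$. We claim that
$$\sum_J(-1)^{|J|}\tau_J=0.$$
Put $I=\{1,\ldots,n\}^w$. Multiplication by $u_J^w$ factors as $V\to V^I\to V^I\to V$. Here the first map has components $u_{i_1}\cdots u_{i_w}$, the second kills the coordinates outside $J^w$, and the third is the sum. Only the second depends on $J$. By the K\"unneth theorem, $H_t(V^I;\FF)$ is the direct sum of the groups $\bigotimes_{i\in I}H_{t_i}(V;\FF)$ with $\sum t_i=t$. For such a summand, let $S$ be the set of indices occurring in the tuples $i$ with $t_i>0$. The second map is the identity on this summand if $J\supset S$, and zero otherwise. Since $|S|\leq wt<n$, we have $\sum_{J\supset S}(-1)^{|J|}=0$, which proves the claim.

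For $J\neq\emptyset$, the map $\tau_J\otimes1$ is the action of a central element of $\bar H$. It therefore induces the identity on $H_s(\bar H;H_t(V;\FF)\otimes L)$ \cite[III.8]{Brown}. The claim now says that $-\id=0$ on this group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plus}, part 2]
It suffices to treat the coefficients $\Z$ in the first case and $\Z[G/E]$ in the second. By universal coefficients, we may replace these by $L=\FF$ and $L=\FF[G/E]$ for prime fields $\FF$. We check the hypothesis of Lemma \ref{chains} by deleting the intermediate steps of $\F'$ one at a time.

Let $\F''$ be obtained from $\F'$ by deleting the step between the graded pieces $D$ and $D'$. There is an extension
$$1\to\Hom_A(D',D)\to P_\F/U_{\F''}\to P_\F/U_{\F'}\to1.$$
Split $\F$, and hence $\F'$. For $a,b\geq1$ and $\lambda\in R^\times$, let $z\in P_\F$ act by $\lambda^a$ on $D$, by $\lambda^{-b}$ on $D'$, and trivially on the other pieces of $\F'$. Then $z$ is central in $P_\F/U_{\F'}$ and acts on the kernel by $\lambda^{a+b}$. For $L=\FF$, Lemma \ref{units} applies with $a=b=1$.

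If all summands of $M$ are free, choose $a$ and $b$ with $D\cong A^b$ and $D'\cong A^a$. On $D\oplus D'$, the element $z$ is then a diagonal matrix whose entries are central and have product $1$. So it is a product of diagonal matrices with just two nontrivial entries $\nu$ and $\nu^{-1}$. By Whitehead's lemma these are products of elementary matrices. An elementary matrix, extended by the identity to $M$, lies in $E$. Thus $z$ acts trivially on $L$, and Lemma \ref{units} applies again. In this case $c$ is an acyclic map with kernel $E$ on $\pi_1$, which characterises the plus-construction.
\end{proof}

\subsection{Finite fields}

Now let $M=V$ be as in Theorem \ref{finite}. The $U_\F$ are $p$-groups, and $E=SL(V)$ because transvections generate $SL(V)$. Hence $\pi_1|\RBS(V)|=k^\times$.

\begin{lemma}\label{fixed}
Let $H$ be a finite $p$-group acting linearly on a finite-dimensional $k$-vector space $V$. The poset $\PP_H(V)$ of $H$-stable flags $\F$ for which $H$ acts trivially on $\gr\F$ is contractible.
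\end{lemma}

\begin{proof}
We use induction on $\dim V$. For $V=0$ the poset is a point. Otherwise $V^H\neq0$. Sending a flag to its first nonzero step defines a map $f$ from $\PP_H(V)$ to the poset of nonzero subspaces of $V^H$, which has a largest element. The poset $W\backslash f$ consists of the flags whose first step contains $W$. Inserting $W$ as a step is right adjoint to the inclusion of the flags whose first step equals $W$. These form the contractible poset $\PP_H(V/W)$, so Theorem A applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Part 2 follows from Lemma \ref{chains}, since the $U_\F$ are $p$-groups.

For part 1, let $X$ be the realisation of the slice category $\RBS(V)/\emptyset$, with $G$ acting by postcomposition. A simplex of $X$ is a string $\F_0\to\cdots\to\F_n$ together with an element of $\Hom(\F_n,\emptyset)=G/U_{\F_n}$. So $X/G=|\RBS(V)|$, and all stabilisers lie in $E$. The slice is equivalent to the poset of flags through $(\F,gU_\F)\mapsto g\F$. Under this equivalence, the subcategory fixed by a $p$-subgroup $H$ corresponds to $\PP_H(V)$. So $X^H$ is contractible by Lemma \ref{fixed}. In particular $X$ is connected, and $X/E$ is the universal cover of $X/G$.

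Let $S\subset E$ be a Sylow $p$-subgroup of $G$. By the equivariant Whitehead theorem $X$ is $S$-contractible, so $X/S$ is contractible. For $\Gamma=E$ or $G$, the transfer factors multiplication by $[\Gamma:S]$ on $H_i(X/\Gamma;\Z)$ through $H_i(X/S;\Z)$. Hence for $i>0$ the finitely generated group $H_i(X/\Gamma;\Z)$ is finite of order prime to $p$. This proves part 1.

For part 3, recall that a connected space is nilpotent if its fundamental group is nilpotent and acts nilpotently on the homology of its universal cover \cite[Chapter II]{HMR}. Let $i>0$ and let $\ell\neq p$ be a prime. By part 2, the $\ell$-part of $H_i(X/E;\Z)$ is that of $H_i(SL(V);\Z)$, with $k^\times$ acting by conjugation. It is a quotient of $H_i(T;\Z)$ for a Sylow $\ell$-subgroup $T\subset SL(V)$.

Choose an irreducible $kT$-summand $W$ of $V$. Then $k'=\operatorname{End}_T(W)$ is a finite field, and $d=\dim_{k'}W$ is a power of $\ell$, being the degree of an absolutely irreducible representation of $T$. Let $\delta\in(k')^\times$ act on $W$, and trivially on a $T$-stable complement. This automorphism centralises $T$ and has determinant $N_{k'/k}(\delta)^d$. The norm is surjective, so all $d$th powers in $k^\times$ act trivially on the $\ell$-part of the homology. The action thus factors through an $\ell$-group, and so is nilpotent.

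Hence $|\RBS(V)|$ is nilpotent. By Serre's theory of classes, its homotopy groups are finite of order prime to $p$. Such a space is local for $\Z[1/p]$-homology \cite{Bou}, and part 2 identifies it with the localisation of $BGL(V)$.
\end{proof}

\begin{remark}\label{notsimple}
Let $|k|=q$ be odd and $\dim V=2$. We show that $|\RBS(V)|$ is not simple; nothing above depends on this. By \cite[Corollary 5.19]{CJ}, this space is the homotopy equaliser of the identity and the self-equivalence $\psi^q$ of the prime-to-$p$ completion of $BU(2)$. Model $\psi^q$ by an endomorphism $\psi$ of a loop group $\Gamma$ of this completion. The loop space of the equaliser is the group $\Gamma'$ of pairs $(g,h)$, where $h$ is a path from $g$ to $\psi(g)$. The fibration $\Omega\Gamma\to\Gamma'\to\Gamma$ has connecting map $\psi-1$. This vanishes on $\pi_4\Gamma=\Z/2\{\eta\}$ and on $\pi_5\Gamma=\Z/2\{\eta^2\}$. So $\eta$ lifts to a class $(b,h)\in\pi_4\Gamma'$, and $\pi_5\Gamma$ injects into $\pi_4\Gamma'$.

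Let $\gamma$ be a loop in $\Gamma$ coming from a generator of $\pi_1U(2)$. The commutator of $(1,\gamma)$ with $(b,h)$ is $(1,\,t\mapsto[\gamma(t),h(t)])$. Shrinking $h$ to the constant path at $b$ identifies it with the Samelson product $\langle\gamma,\eta\rangle\in\pi_5\Gamma$. Bott \cite{Bott} showed that the Samelson product of $\gamma$ with a generator of $\pi_3U(2)$ is $\eta$. By naturality $\langle\gamma,\eta\rangle=\eta^2\neq0$. Thus $\pi_1|\RBS(V)|$ acts nontrivially on $\pi_5|\RBS(V)|$.\exend
\end{remark}

\end{document}
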